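\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}
\title{Spin parity and the classification of branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A branched cover with odd ramification pulls back spin structures, and their parities do not change when the cover is deformed. We prove that over a surface of positive genus these parities classify primitive covers, once the number of branch points whose monodromy is a $3$-cycle exceeds an absolute constant. The constant does not depend on the degree, the genus, or the other fibres. The only further invariants are signs attached to fibres with pairwise distinct multiplicities. More generally, we prove a Conway--Parker theorem for $3$-cycles which is uniform in the degree and allows arbitrary additional ramification. As a consequence, spin and ordinary counts of covers determine the degree of each component of the Hurwitz space.
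\end{abstract}
\maketitle

A Hurwitz number is the degree of a space of branched covers over the configuration space of the branch points. The problem of finding the connected components of this space, that is, of classifying branched covers up to deformation, is as old as the numbers themselves \cite{Hur}.

Suppose a cover $f:\widetilde\Sigma\to\Sigma$ has only odd ramification indices. Each spin structure $\theta$ on $\Sigma$ then pulls back to $\widetilde\Sigma$, and we obtain the \emph{parity function}
\[
\pi_f(\theta)=p(f^*\theta)\in\Z/2\Z .
\]
It is a deformation invariant of $f$. The spin Hurwitz numbers of Eskin--Okounkov--Pandharipande \cite{EOP} and Gunningham \cite{Gun} count covers with the sign $(-1)^{\pi_f(\theta)}$. In this paper we ask whether there is any deformation invariant which these signs miss.

Let $\Sigma$ be a closed connected oriented surface of genus $h$, with marked points $p_1,\dots,p_k$, and let $\mu^1,\dots,\mu^k$ be partitions of $n$. A \emph{triple point} is a branch point with ramification datum $(3,1,\dots,1)$. A cover is \emph{primitive} if it is connected and is not a composite of two covers of smaller degree. Let $\Hur_n(\Sigma;\mu;s)$ be the space of primitive covers of degree $n$ with ramification datum $\mu^i$ at $p_i$, whose remaining branch points are $s$ triple points, free to move in $\Sigma-\{p_1,\dots,p_k\}$. A partition is \emph{odd} if its parts are odd, and \emph{strict} if they are distinct.

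\begin{theorem}\label{main}
There is an absolute constant $S$ with the following property. Let $h\ge1$, $n\ge8$, $k\geq 0$ and $s\ge S$. Let $\mu^1,\dots,\mu^k$ be odd partitions of $n$, at most one of which is strict.\footnote{Theorem \ref{general} treats arbitrary partitions.} Then two covers lie in the same component of $\Hur_n(\Sigma;\mu;s)$ if and only if they have the same parity function. There are exactly $2^{2h+1}$ components. They form exactly four orbits under the orientation preserving homeomorphisms of $\Sigma$ fixing the $p_i$.
\end{theorem}

\begin{remark}
Some lower bound on $s$ is needed. A cover of a torus with one branch point can only be translated, so for $h=s=1$ and $k=0$ the number of components is unbounded in $n$. Our constant is effective, but we have not tried to make it small. The method uses a handle of $\Sigma$, and we make no claim about the sphere.
\end{remark}

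The motivation for \cite{EOP} was the theorem of Kontsevich--Zorich \cite{KZ} that parity and hyperellipticity classify the components of strata of holomorphic differentials. Theorem \ref{main} is a counterpart for the spaces of covers themselves. The relation between parity and the double cover of the symmetric group is due to Serre \cite{Ser}. Fried \cite{Fr} showed that the resulting invariant classifies covers of the sphere \emph{all} of whose branch points are triple points.

For general ramification data, the available results are the theorem of Conway--Parker and its descendants \cite{FV}, \cite{Wo}, extended to bases of any genus by Kulikov--Kharlamov \cite{KK}. They require a number of branch points which depends on the monodromy group, and so on $n$. They therefore do not apply in the regime of \cite{EOP}, where the number of branch points is fixed and the degree tends to infinity. Simply branched covers, which carry no parity, were classified in all degrees by Gabai--Kazez \cite{GK}; see also \cite{GHS}, and \cite{Ka} for one special fibre and at least $2n-2$ simple branch points.

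Theorems of Conway--Parker type begin by finding several branch points with equal monodromy, using the pigeonhole principle. This is not possible with a bounded number of branch points in a group of unbounded size. Our main tool is the following replacement.

\begin{theorem}\label{reduction}
There is an absolute constant $s_0$ with the following property. Every connected branched cover of a surface of positive genus which has at least $s_0$ triple points can be deformed, by moving only these points, so that four of them have the same monodromy with respect to a standard system of loops.
\end{theorem}

To prove it, we gather the triple points in an annulus and carry them repeatedly around a handle of $\Sigma$. We arrange that each circuit lowers the number of components of the preimage of a fixed curve, unless the cover of the annulus acquires large genus. In the latter case a Euclidean algorithm produces equal monodromies.

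\subsection*{Outline of the paper}
In Section \ref{prelim} we translate the problem into permutations and state the classification for arbitrary ramification data. Section \ref{annulus} studies covers of an annulus, and Theorem \ref{reduction} is proved in Section \ref{handle}. In Section \ref{approx} we show that approximate solutions of the surface relation can be connected by small steps. These results are combined in Section \ref{final}, where we also return to spin Hurwitz numbers.

\section{Preliminaries and Main Results}\label{prelim}

Permutations of $[n]=\{1,\dots,n\}$ are composed from right to left. We write $t^g=g^{-1}tg$, and $\ell(\rho)$ for the number of cycles of $\rho$, fixed points included. The \emph{points} of a $3$-cycle are the elements of its support, and it \emph{meets} a set if its support does. From now on $h\ge1$.

\subsection{Hurwitz systems}
Fix $\sigma_i\in S_n$ of cycle type $\mu^i$. For a tuple of permutations $x=(a,b,a_2,b_2,\dots,a_h,b_h,g_1,\dots,g_k)$, put
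\[
c=\prod_{j=2}^h[a_j,b_j]\prod_{i=1}^k g_i\sigma_ig_i^{-1},\qquad W(x)=a^{-1}c^{-1}bab^{-1}.
\]
Let $\Gamma(x)$ be the group generated by $a,b$, the $a_j,b_j$ and the $g_i\sigma_ig_i^{-1}$.

\begin{definition}
A \emph{system} is a tuple $(x;t_1,\dots,t_s)$ in which the \emph{factors} $t_i$ are $3$-cycles and $W(x)=t_1\cdots t_s$. Its \emph{monodromy group} is generated by $\Gamma(x)$ and the factors. The system is \emph{transitive} or \emph{primitive} if this group is.
\end{definition}

By Jordan's theorem, a primitive group containing a $3$-cycle contains $A_n$.

Remove small discs about the $p_i$, and cut $\Sigma$ along $2h$ loops and $k$ arcs to obtain a polygon whose boundary spells the word $W$. Covers whose triple points lie at given positions inside the polygon are described by systems. The system is determined by the cover up to relabelling the sheets over the base point, and multiplying each $g_i$ on the right by an element of the centralizer of $\sigma_i$. Relabelling multiplies the $g_i$ on the left and conjugates everything else.

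Moving the triple points inside the polygon gives the \emph{Hurwitz moves} $(t,t')\mapsto(t',t^{t'})$ on adjacent factors. Moving a point across a side gives a \emph{push} (compare \cite{Ka}). To describe it, write $W=W_1gW_2g^{-1}W_3$, where $g$ is an entry of $x$ or its inverse. The push across $g$ is
\begin{equation}\label{push}
g\mapsto g\cdot(t_1^{-1})^{W_1g},\qquad (t_1,\dots,t_s)\mapsto(t_2,\dots,t_s,t_1^{W_1W_3}).
\end{equation}
Systems are \emph{equivalent} if they are related by these moves and their inverses. A generic path of configurations crosses the sides one point at a time, so the moves account for all deformations. They preserve the monodromy group. The elements $W_1W_3$ are the side pairings of the polygon, and together with $W(x)$ they generate $\Gamma(x)$.

We will often use the following fact: Hurwitz moves can bring any chosen factors to the front (or to the end), unchanged and in their original order.

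\subsection{The lifting invariant}
Let $\widehat S_n$ be one of Schur's double covers of $S_n$ \cite{Sch}. If $\Omega\subset[n]$ and $|\Omega|\ge8$, the preimage of $\Alt(\Omega)$ is its universal central extension. Each $3$-cycle $t$ has a unique lift $\hat t$ of order $3$. Fix lifts of the $\sigma_i$. Each entry of $x$ occurs in $W$ once with each exponent, so $W(x)$ has a well defined lift $\widehat W(x)$. The \emph{lifting invariant} of a system is
\[
\lambda=\widehat W(x)^{-1}\hat t_1\cdots\hat t_s\in\{\pm1\}.
\]
The moves preserve $\lambda$ and the signs of the entries of $x$.

\begin{theorem}[The classification]\label{general}
There is an absolute constant $S$ such that the following holds for $n\ge8$, $s\ge S$ and arbitrary $\sigma_1,\dots,\sigma_k$. Two primitive systems with $s$ factors are equivalent if and only if they have the same signs and the same lifting invariant. If $\sigma_1\cdots\sigma_k$ is even, all values of these invariants occur.
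\end{theorem}

\subsection{Two elementary lemmas}
A \emph{cube} is a consecutive triple of factors $(t,t,t)$. The first lemma is a standard device; see \cite{FV} and the main lemma of \cite{Ka}.

\begin{lemma}\label{cube}
Suppose that deleting a cube $(t,t,t)$ from a system leaves a system with monodromy group $G$. Then moves can replace $t$ by any $G$-conjugate, changing nothing else.
\end{lemma}
\begin{proof}
The product of a cube is $1$. Hence Hurwitz moves can take the cube past another factor either unchanged or conjugated by that factor, and in both cases the factor is unchanged. Pushing the three factors of the cube across $g$ restores $g$ and conjugates $t$ by $W_1W_3$. These conjugating elements generate $G$.
\end{proof}

\begin{lemma}\label{gather}
A transitive system is equivalent to one in which the points of all the factors lie in a single orbit of $\langle t_1,\dots,t_s\rangle$.
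\end{lemma}
\begin{proof}
The orbits correspond to the components of the preimage of the open polygon, which we call tiles. Fix a ramified tile $Z$. If there is another one, take a shortest sequence of tiles $Z_0,\dots,Z_d=Z$, each sharing a lifted side with the next, with $Z_0\ne Z$ ramified.

The side shared with $Z_1$ belongs to a sheet of $Z_0$, and this sheet is moved by some factor. Make that factor first or last, as appropriate, and push it across the side. This cuts a bigon containing the branch point from the polygon and reattaches it along the other copy of the side. No tile other than $Z_0$ can be disconnected, and the ramification point now lies in the tile containing $Z_1$. So either $Z$ gains a ramification point or $d$ decreases.
\end{proof}

\section{Covers of an annulus}\label{annulus}

\subsection{Annular tuples}
For $u,v$ on one cycle of a permutation $\rho$, the \emph{arc} $(u,v]$ is $\{\rho u,\rho^2u,\dots,v\}$. The points of a $3$-cycle $t$ cut the cycles of $\rho$ which they lie on into three arcs, one ending at each point. In $\rho t$, the arc ending at $v$ is followed by the arc which followed $t(v)$ in $\rho$. There are four cases, and we say that, for $\rho$, the $3$-cycle $t$ is
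\begin{itemize}
\item a \emph{join} if it meets three cycles. These are merged.
\item a \emph{transfer} if it meets two cycles. Writing $t=(v\;u\;w)$ with $u,v$ on one cycle, the arc $(u,v]$ becomes a cycle and the other two arcs are merged.
\item a \emph{split} if it meets one cycle and sends each of its points to the preceding one. The three arcs become cycles.
\item a \emph{handle} if it meets one cycle and sends each of its points to the following one. The three arcs form one cycle in the other cyclic order.
\end{itemize}

\begin{definition}
An \emph{annular tuple} $(\rho;t_1,\dots,t_s)$ consists of a permutation and a sequence of $3$-cycles. Its \emph{levels} are $\rho_j=\rho t_1\cdots t_j$. A \emph{rotation of $t_j$} conjugates $t_j,\dots,t_s$ by a power of $\rho_{j-1}$. Annular tuples are \emph{equivalent} if they are related by Hurwitz moves and rotations.

The tuple is \emph{connected} if the points of all factors lie in one orbit $U$ of $\langle\rho,t_1,\dots,t_s\rangle$. In that case let $r^+$ and $r^-$ be the numbers of cycles of $\rho$ and of $\rho_s$ in $U$. The \emph{genus} $\gamma\geq0$ is given by
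\begin{equation}\label{RH}
r^++r^-+2\gamma=2s+2.
\end{equation}
\end{definition}

Equation \eqref{RH} is the Riemann--Hurwitz formula for the corresponding cover of an annulus. Equivalence preserves $U$, $r^\pm$ and $\gamma$. Unless we say otherwise, the type of $t_j$ refers to $\rho_{j-1}$.

A \emph{segment} is a tuple $(\rho_{i-1};t_i,\dots,t_j)$. Moves on a segment extend to the whole tuple. The \emph{reverse} of a tuple is $(\rho_s;t_s^{-1},\dots,t_1^{-1})$. Reversal exchanges joins with splits, and respects equivalence up to simultaneous conjugation.

\subsection{Joins}

\begin{lemma}\label{polygon}
All factorizations of a $(2j+1)$-cycle $\delta$ into $j$ three-cycles are related by Hurwitz moves. If the support of $\delta$ is coloured using exactly three colours, there is such a factorization whose first factor has a point of each colour.
\end{lemma}
\begin{proof}
The supports of the factors form a connected hypergraph with $j$ edges and $2j+1$ vertices, that is, a hypertree. So some factor has two points belonging to no other factor. Move it to the front, conjugating it and leaving the others unchanged. It then consists of three consecutive points of $\delta$. Conjugation of all factors by $\delta$ is a product of Hurwitz moves, so these can be any three consecutive points. The first claim follows by induction.

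Three points which cut $\delta$ into three gaps of odd length are the points of the first factor of a factorization. Number the points along $\delta$, and choose points $i,m,l$ of colours $I,M,L$. If the gaps are not all odd, we may assume that the two gaps adjacent to $m$ are even and that $i<m<l$. If $m\pm1$ has colour $M$, use $i,m\pm1,l$. If $m+1$ has colour $I$, use $m,m+1,l$. If $m-1$ has colour $L$, use $i,m-1,m$. In the remaining case use $m-1,m,m+1$.
\end{proof}

We also record what happens when $t,t'$ share exactly two points. Then $t$, $t'$ and $t^{t'}$ fix three different points among the four involved. Hence
\begin{equation}\label{four}
\text{three of the four possible supports occur for the first factor}
\end{equation}
in the Hurwitz orbit of $(t,t')$.

\begin{lemma}\label{joins}
Let $(\rho;t_1,\dots,t_s)$ be connected and let $u\in U$. Each of the following can be achieved by an equivalence.
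\begin{enumerate}
\item[(a)] $u$ is a point of $t_1$, and every other factor shares a point with an earlier one.
\item[(b)] $t_1$ meets two prescribed cycles $Y,T\subset U$ of $\rho$.
\item[(c)] If $r^+\ge3$: $t_1$ is a join and $u$ is one of its points.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Bring a factor meeting the cycle of $u$ to the front and rotate it. Suppose $t_1,\dots,t_j$ are as required and $j<s$. By connectedness, a later factor meets a cycle of $\rho_j$ containing one of their points. Bring it to position $j+1$ and rotate it.

(b) Use induction on $s$. We may assume that $t_1$ meets $Y$ but not $T$. The orbit of $\langle\rho_1,t_2,\dots,t_s\rangle$ containing $T$ also contains a cycle $Y'$ of $\rho_1$ met by $t_1$. By induction, applied to the factors in this orbit, we can make $t_2$ meet $Y'$ and $T$. After a rotation, $t_2$ meets $T$ and shares a point with $t_1$. If they share one point, $t_1t_2$ is a $5$-cycle and Lemma \ref{polygon} applies. If they share two, \eqref{four} applies. In either case any two points of $t_1,t_2$ can be made points of the first factor.

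(c) By (b), let $t_1$ meet the cycle $Y$ of $u$ and another cycle $Y_1$. If it is not a join, choose a third cycle $T$. As in (b), make $t_2$ meet $T$ and share a point with $t_1$. If they share one point, apply Lemma \ref{polygon} with the colours $Y$, $Y_1$ and ``neither''. If they share two, then two of the four supports meet all of $Y,Y_1,T$, and \eqref{four} applies. We obtain a join meeting $Y$, and we rotate it to $u$.
\end{proof}

Deleting an initial join preserves connectedness and genus. So if $r^+\ge2j+1$, part (c) lets us make $t_1,\dots,t_j$ joins through $u$. We call this segment a \emph{star}. Its product is a $(2j+1)$-cycle with one point on each of $2j+1$ cycles of $\rho$.

\begin{lemma}\label{shuffle}
Consider a star through $u$ meeting $r\ge5$ cycles $T_1,\dots,T_r$. There is a set $\Omega\ni u$, with one point on each $T_i$, such that at least $(r-1)!/(2\cdot6^r)$ different $r$-cycles on $\Omega$ occur as products of the factors of equivalent tuples.
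\end{lemma}
\begin{proof}
Let $l_i=|T_i|$ and $e=\gcd(l_i)$. By Lemma \ref{polygon}, a tuple whose product is a cycle $\delta$ with one point on each $T_i$ is determined up to Hurwitz moves by $\delta$. In turn, $\delta$ is given by a cyclic order of the $T_i$ and a choice of points. The choices of points form a torsor under $Z=\bigoplus\Z/l_i\Z$.

Let $\delta=(v\;w\;z\;\cdots)$ with $v\in T_i$. Take $t_1=(v\;w\;z)$, so that the other factors have product $(z\;\cdots)$. Rotate $t_2$ by $l_i$ steps, which takes $z$ to $v$, and then rotate $t_1$ back by $l_i$ steps. The effect is
\[
(v\;w\;z\;\cdots)\mapsto(\rho^{-l_i}w\;\;\rho^{-l_i}z\;\;v\;\cdots),
\]
with the other points unchanged. These operations commute with $Z$ and translate the points by elements of $eZ$. They realize all $(r-1)!/2$ cyclic orders in one parity class.

Let $\epsilon_i$ be the generators of $Z$ and put $E_{ij}=l_j\epsilon_i+l_i\epsilon_j$. Performing the operation three times restores the order and translates by $-E_{ijm}$, where $E_{ijm}=E_{ij}+E_{jm}+E_{im}$ and $T_i,T_j,T_m$ are the cycles involved. Any three cycles can be made consecutive, so all the translations $E_{ijm}$ are available. With $i,j$ ranging over $\{3,4,5\}$, we have
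\[
6E_{12}=2\sum_iE_{12i}-\sum_{i<j}(E_{1ij}+E_{2ij})+2E_{345}.
\]
The $E_{ij}$ generate $eZ$. Indeed, after localizing at a prime we may assume that $l_1/e$ is a unit, and then $e\epsilon_1=0$ and $E_{1j}=l_1\epsilon_j$. Thus all translations in $6eZ$ are available, and this subgroup has index at most $6^r$ in $eZ$. Realize each cyclic order, rotate so that $u$ is one of the points, and apply the pigeonhole principle.
\end{proof}

\subsection{Tuples of large genus}
Call an annular tuple \emph{reducible} if it is equivalent to one with four equal factors. A tuple is reducible if its reverse or one of its segments is.

\begin{lemma}\label{nineteen}
If $19$ consecutive factors have a common point $v$, then Hurwitz moves among them produce either four equal factors or a factor fixing $v$.
\end{lemma}
\begin{proof}
If two factors share only $v$, conjugating one by the other gives a factor fixing $v$. So assume that any two share a further point. If at most three supports occur, then at most six $3$-cycles occur, and four factors are equal. Otherwise all supports have a second common point $w$. Bring three factors with distinct supports $\{v,w,z_i\}$, $i=1,2,3$, to the front. By \eqref{four}, moves on the first two give a factor which either fixes $v$ or has support $\{v,z_1,z_2\}$. The latter shares only $v$ with the third factor.
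\end{proof}

\begin{proposition}\label{largegenus}
There is an absolute constant $\gamma_0$ such that every connected annular tuple of genus at least $\gamma_0$ is reducible.
\end{proposition}
\begin{proof}
Suppose the tuple is not reducible. We pass repeatedly to segments and to reverses. The number of factors will always tend to infinity with the original genus. By Lemma \ref{joins}(c) and its reverse, we may assume $r^\pm\le2$. By \eqref{RH}, $r^+=r^-$.

\emph{Step 1: reduction to $r^+=r^-=1$.} Suppose $r^\pm=2$. Among all levels of equivalent tuples which have exactly two cycles $P,M$ in $U$, choose one with $|P|$ least. Keep the longer of the two segments into which it divides the tuple, reversed if necessary so that this level is $\rho$. If no factor meets both $P$ and $M$, then half of the factors lie in one of them, and we keep those. So assume the segment is connected.

We claim that in every equivalent tuple each factor has at most one point in $P$. A factor with exactly two points in $P$, brought to the front, is a transfer which cuts off a proper arc of $P$. This contradicts minimality. Suppose a factor has three points in $P$. Bring it to the front together with a factor meeting both $P$ and $M$. After at most one more Hurwitz move, $t_1$ meets both cycles and $t_2$ has at least two points in $P$. Now $P$ is a proper arc of a cycle of $\rho_1$. As $t_2$ rotates, its points leave $P$ one at a time, so at some moment exactly two are in $P$. This proves the claim.

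Suppose $t_1,\dots,t_i$ miss $P$, and at least $19$ factors remain. Fix $v\in P$. If $t_{i+1},\dots,t_{j-1}$ meet $P$ only at $v$, then $\rho_{j-1}$ agrees with $\rho$ on $P-\{v\}$. So $t_j$ either misses $P$ or can be rotated to meet it at $v$. By Lemma \ref{nineteen} we eventually find another factor missing $P$, and we bring it to position $i+1$. In this way all but the last $18$ factors can be placed in $M$. They form a segment with $r^+=1$ and $r^-\le38$. The reverse of Lemma \ref{joins}(c) reduces $r^-$ to $1$.

\emph{Step 2: reduction to handles.} Let $r^\pm=1$ and $s\ge9$. We show that $t_1$ can be made a handle. By repetition, all but the last eight factors can then be made handles.

Suppose $t_1$ is a split, with arcs $P,Q,R$. The remaining factors form a connected tuple, so we may take $t_2$ to be a join. Suppose that, after some rotation of $t_3$, a later factor meets exactly two of $P,Q,R$. Bring it to second place. By rotating it we can put the two points which share an arc in either order along that arc. For one of these orders it is a handle for $\rho$, and we bring it to the front.

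Suppose this never happens. The level $\rho_2$ is a single cycle on $U$, divided into the arcs $P,Q,R$ by the support $D$ of $t_2$. Consider a factor $t_j$, $j\geq3$, under conjugation by powers of $\rho_2$. It cannot lie in one arc, since its points would leave that arc one at a time. So it always has one point in each arc. Whenever one point is at the end of its arc, all three must be. It follows that the translates of $D$ by $\rho_2$ partition $U$, and that each $t_j$ is supported on one of them. Every level from $\rho_2$ on permutes these translates cyclically. We can therefore rotate $t_3,\dots,t_s$ in turn onto $D$. Four of them are then equal, a contradiction.

\emph{Step 3: a Euclidean algorithm.} Now let all factors be handles. The \emph{sides} of a handle are the lengths of its three arcs. Among the equivalent tuples consisting of handles, choose one containing a factor $t$ with the least possible side $d$. We may assume that at least half of the other factors come after $t$. Let $t'$ be the next factor, and let $\rho$ now denote the level preceding $t$.

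Let $I$ be an arc of $t$ of length $d$. Deleting $I$ from $\rho$ and from $\rho t$ gives the same shortened cycle, in which $I$ occupied gaps $\xi$ and $\xi'$ respectively. The distances from $\xi'$ to $\xi$ in the two directions are the other two sides of $t$.

Let $J$ be an arc of $t'$ longer than $d$. Rotate $t'$ so that $I\subset J$ and $t'$ misses $I$. On the shortened cycle $J$ spans $|J|-d$ gaps, and we can make $\xi'$ any one of them. A proper interval of a cycle is not invariant under a nontrivial translation. So we can arrange that $\xi$ lies in a different arc $J'$ of $t'$. Now replace $(t,t')$ by $(t',t^{t'})$. Both factors are again handles, and $I$ is an arc of $t^{t'}$. The side $|J|$ of $t'$ has decreased by $d$, and the side $|J'|$ has increased by $d$. By reversal, the same exchange is available when the factor with the side $d$ comes second. We continue to call the two factors $t$ and $t'$.

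By repeated exchanges, any side of $t'$ can be reduced until it is at most $d$. By minimality, all sides of $t'$ are multiples of $d$, and we can give it an arc $J_1$ of length $d$. Next we shorten a second arc $J$, choosing $J'\neq J_1$ each time. Such a choice is impossible only if translation by $\xi-\xi'$ takes the gaps of $J$ into those of $J_1\cup J$. As no side of $t$ is less than $d$, this forces the translation to be by exactly $d$, towards $J_1$. In that case $t$ has a second arc of length $d$, and using it as $I$ reverses the translation. Thus $t'$ can be given two sides equal to $d$.

Call a handle \emph{small} if its sides are multiples of $d$ and two of them have sum at most $3d$. After at most one more exchange, the first factor of our pair is small and the second has a side $d$. (If $|U|=3d$ this already holds.) Continuing along the tuple, we obtain a long segment of small handles.

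At the first level $\rho$ of this segment, let $D=\{v,\rho^dv,\rho^{2d}v,\rho^{3d}v\}$ for some $v\in U$. All but at most one of the arcs cut out by $D$ have length $d$. A handle supported in $D$ only permutes these arcs, so the same is true at the next level. Hence the small handles can be rotated into $D$ one after another. There are at most eight $3$-cycles on $D$, so four factors are equal. This is a contradiction.
\end{proof}

\subsection{Beads}
The next lemma simplifies an annular tuple while controlling the effect of its factors on a second, unrelated permutation $\alpha$.

\begin{lemma}\label{beads}
Let $(\rho;t_1,\dots,t_s)$ be connected, with $1<r^++2\gamma\le m$ and $r^-\ge10m$. Let $u\in U$ and $\alpha\in S_n$. There is an equivalent tuple such that, for $j=1$ or $j=2$:
\begin{enumerate}
\item $t_1$ meets the $\alpha$-cycle of $u$, and $t_j$ shares a point with $t_1$;
\item $\ell(\alpha t_1\cdots t_j)-\ell(\alpha)\le\ell(\rho_j)-\ell(\rho)$;
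\item the segment following $t_j$ is connected, with $r^++2\gamma$ smaller by one and $r^-$ smaller by at most three.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{bead} is a split $(z_2\;z_1\;z_0)$ such that no later factor meets the arc $(z_0,z_2]$. If it is followed by $(z_0\;v\;v')$, the product of the two is $(z_2\;z_1\;z_0\;v\;v')$. By Lemma \ref{polygon} the pair can be replaced by
\begin{equation}\label{refactor}
(z_1\;z_0\;v),\ (v\;v'\;z_2)\qquad\text{or}\qquad(z_2\;z_1\;v'),\ (z_1\;z_0\;v).
\end{equation}
The new first factor cuts off the arc $(z_0,z_1]$ or $(z_1,z_2]$ respectively, and no later factor meets this arc.

\emph{Finding two beads.} By the reverse of Lemma \ref{joins}(c), we may assume that the factors following some $t_i$ form a reversed star, and that $\rho_i$ has at most two cycles in $U$. By \eqref{RH}, $1\le i\le m/2$. The reversed star cuts a cycle $M$ of $\rho_i$ into $r\ge r^--1\ge18i$ arcs. Some four consecutive arcs, bounded by points $z_0,\dots,z_4$, have total length at most $4|M|/r$. By Lemma \ref{polygon} we can make $t_{i+1},t_{i+2}$ the beads
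\[
\beta=(z_4\;z_3\;z_2),\qquad\beta'=(z_2\;z_1\;z_0).
\]
The cycle $M$ contains a run of at least $|M|/(3i)-1\ge4|M|/r+1$ consecutive points missed by $t_1,\dots,t_i$. Rotate the beads into this run, and bring them to the front. They now lie on a cycle $T$ of $\rho$. Deleting an initial bead preserves connectedness, $r^+$ and $\gamma$.

\emph{The case $r^+=1$.} Here $\gamma>0$. Consider the segment following $\beta$. Call an initial split \emph{separating} if no later factor meets two of its arcs. If a factor becomes a separating split when brought to the front, then in its original position its points lay on three different cycles of the following level, so it was a split. Since $\gamma>0$, not all factors are splits. So we may assume that $\beta$ is followed by a factor $t$ which is a handle or a nonseparating split.

Rotate so that $t=(z_2\;v\;v')$. If $t$ is a split, do this in such a way that a later factor meets both the arc ending at $z_2$ and another arc of $t$. By \eqref{refactor} the pair $(\beta,t)$ can be replaced by $(z_3\;z_2\;v),(v\;v'\;z_4)$. The first of these is a split, with arcs $(z_2,z_3]$, $(v,z_2]$ and $(z_3,v]$. No later factor meets the first arc. Some later factor meets both of the others: if $t$ was a handle, the second factor does, and otherwise this follows from our choice. Thus (3) holds with $j=1$. A split satisfies (2) for every $\alpha$, and a rotation gives (1).

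\emph{The case $r^+\ge2$.} Let $Y\subset U$ be a cycle of $\rho$ other than $T$, chosen to contain $u$ if $u\notin T$. By Lemma \ref{joins}(b), we can make the factor following $\beta'$ meet both $Y$ and $T-(z_0,z_4]$. Rotate it to $z_0$ and apply \eqref{refactor}. Now $\beta$ is followed by a transfer $t$, which has one point in $Y$ and cuts off an arc met by no later factor. Rotate $t$ so that this arc ends at $z_2$. Then $t=(z_2\;w\;y)$ with $y\in Y$, and
\[
\beta t=t\beta^*,\qquad\beta^*=(y\;z_4\;z_3).
\]
In the tuple beginning with $t,\beta^*$, the first factor is a transfer and the second is a bead. So (3) holds for both $j=1$ and $j=2$. Rotate the whole tuple so that $u$ is $y$ or $z_2$. This gives (1).

If $t$ is not a split for $\alpha$, then (2) holds with $j=1$. If it is, but $\beta^*$ is not a split for $\alpha t$, then (2) holds with $j=2$. Suppose both are splits. Then $z_4$ lies on the cycle of $\alpha t$ containing $y$, which is the $\alpha$-arc $(z_2,y]$. Thus $u,y,z_2,z_4$ lie on one cycle of $\alpha$, and $z_4$ reaches $y$ in fewer steps of $\alpha$ than $z_2$ does.

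In this case, return to the order $\beta,t$. Let $L$ be the length of the $\rho$-arc $(z_2,z_4]$. Rotate $t$ by $|T|-L$ steps, which fixes $z_2$ and $w$. Then rotate the whole tuple back by $|T|-L$ steps. The result is a tuple of the same form, with the same $y$, in which $z_2$ has been replaced by $\rho^Lz_2=z_4$. Condition (1) still holds, because $y$ is on the $\alpha$-cycle of $u$. The number of steps of $\alpha$ from $z_2$ to $y$ has decreased, so after finitely many repetitions (2) holds.
\end{proof}

\section{Moving triple points around a handle}\label{handle}

\subsection{Passes}
A system gives an annular tuple $(ca;t_1,\dots,t_s)$, whose last level is $bab^{-1}$. The push across $b$ replaces the first factor $t_1$ by a last factor $(ca)t_1(ca)^{-1}$. Move $t_j,\dots,t_s$ to the front, conjugating them by $t_1\cdots t_{j-1}$, and push them across $b$. The result is a rotation:
\begin{equation}\label{rot}
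t_i\mapsto\rho_{j-1}t_i\rho_{j-1}^{-1}\quad(i\ge j),\qquad b\mapsto\rho_{j-1}ba^{-1}.
\end{equation}
So all moves on the annular tuple are realized by equivalences of systems which fix $a$.

The push across $a^{-1}$ is
\[
a\mapsto at_1,\qquad(t_1,\dots,t_s)\mapsto(t_2,\dots,t_s,bt_1b^{-1}).
\]
We call this \emph{passing} $t_1$. We may also pass the first factor of a final segment, by first bringing it to the front unchanged. In either case $a$ and the first level $\rho$ of the segment are both multiplied on the right by that factor.

Suppose several factors have been passed. Conjugated by $b$, they form an annular tuple whose last level is the current $a$. We call it the \emph{passed tuple}. Passing another factor appends it to the passed tuple. By \eqref{rot}, moves on the factors not yet passed only conjugate the passed tuple by powers of $a$. Therefore a connected passed tuple stays connected as long as each new factor meets its orbit, and this orbit is a union of cycles of $a$.

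\subsection{Proof of Theorem \ref{reduction}}
Choose an odd integer $R\ge5$ with
\[
(R-1)!/(2\cdot6^R)>R^{4\gamma_0},
\]
and put $m=R+2\gamma_0$ and $s_0=14m+1$. Suppose that a transitive system with $s\ge s_0$ is not equivalent to one with four equal factors. By Proposition \ref{largegenus}, every connected segment of every equivalent system has genus less than $\gamma_0$.

A \emph{cluster} is a connected final segment with at least $14m$ factors. Its \emph{drop} is $r^+-r^-$. Suppose that all factors of a cluster are passed and that the passed tuple is connected. We then obtain a new cluster, and $\ell(a)$ has decreased by the drop of the new cluster. The following two lemmas therefore make $\ell(a)$ decrease indefinitely. This contradiction proves the theorem.

\begin{lemma}
Some equivalent system has a cluster with positive drop.
\end{lemma}
\begin{proof}
By Lemma \ref{gather} we may assume that all $s$ factors form a cluster. If its drop is zero, then $r^+\ge3$ by \eqref{RH}. In that case make $t_1$ a join and leave it out of the cluster. So we have a cluster with nonzero drop.

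Put the cluster in the form of Lemma \ref{joins}(a). Passing all its factors in order conjugates them simultaneously, so it gives another cluster of that form. This operation is invertible on a finite set of systems, and hence periodic. The drops over one period sum to zero, and they are not all zero.
\end{proof}

\begin{lemma}
A cluster with positive drop can be passed so as to give a cluster with positive drop.
\end{lemma}
\begin{proof}
Let $\rho,U,r^\pm,\gamma$ refer to the segment of factors not yet passed. We keep this segment and the passed tuple connected, until a final stage in which all remaining factors are passed together. Let $u\in U$ be a point of the orbit of the passed tuple. At the start any $u$ will do, and afterwards we can take a point of a factor just passed.

Suppose $r^+\ge R$. Make the first factors a star through $u$ meeting $R$ cycles, and let $\Omega$ be given by Lemma \ref{shuffle}. We claim that $\Omega$ meets at least three cycles of $a$.

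Suppose not. Let $\bar a$ be the first return map of $a$ on $\Omega$, and let $\delta$ be one of the cycles provided by the lemma. Passing the $(R-1)/2$ factors of $\delta$ would give a connected segment of genus less than $\gamma_0$. Its first level has at most two cycles in its orbit, and its last level has $\ell(\bar a\delta)$. By \eqref{RH}, $\ell(\bar a\delta)\ge R-2\gamma_0$. So $\bar a\delta$ is a product of at most $2\gamma_0$ transpositions of $\Omega$. This leaves at most $R^{4\gamma_0}$ possibilities for $\delta$, contrary to the choice of $R$.

By the claim and Lemma \ref{polygon}, we can make the first factor a join for both $\rho$ and $a$, meeting the $a$-cycle of $u$. Pass it. This lowers both $\ell(\rho)$ and $\ell(a)$ by two. Repeat until $r^+<R$, at which point $r^++2\gamma<m$. There are now two cases.

If $r^-<13m$, then fewer than $7m$ factors remain, by \eqref{RH}. Put them in the form of Lemma \ref{joins}(a) and pass them. Each raises $\ell(a)$ by at most two. More than $7m$ factors have already lowered it by two, so the new drop is positive.

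If $r^-\ge13m$, apply Lemma \ref{beads} with $\alpha=a$ and pass the one or two factors it provides. Repeat until $r^++2\gamma=1$. This takes fewer than $m$ steps, so $r^-\geq10m$ throughout. By \eqref{RH}, the remaining factors are splits in every equivalent tuple. Put them in the form of Lemma \ref{joins}(a) and pass them. At every stage, the change in $\ell(a)$ has been at most the change in $\ell(\rho)$. The total change in $\ell(\rho)$ is minus the old drop. So the new drop is at least the old one.
\end{proof}

\section{Approximate solutions of the surface relation}\label{approx}

In this section we forget the factors and consider tuples $x$ for which $W(x)$ has small support.

\begin{definition}
The \emph{height} of $x$ is the least size of a nonempty set $\Omega$ such that $W(x)\in\Sym(\Omega)$, and $\Gamma(x)$ and $\Sym(\Omega)$ generate $S_n$.
\end{definition}

Multiplying one entry of $x$ by a transposition will be called a \emph{step}. A step multiplies $W(x)$ by two transpositions, and the old and new groups $\Gamma(x)$ agree after adjoining one transposition. So a step changes the height by at most six.

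\begin{proposition}\label{coarse}
For each $m$ there is an $m'$, independent of $n$, $h$, $k$ and the $\sigma_i$, with the following property. Any two tuples of height at most $m$ with the same signs are joined by a sequence of tuples of height at most $m'$, each obtained from the last by multiplying one entry by a $3$-cycle. Moreover, every choice of signs is realized by a tuple whose height is at most an absolute constant.
\end{proposition}

\subsection{Breakpoints}
Put $a'=ca$. A \emph{breakpoint} is a point $y$ with $ba(y)\ne a'b(y)$. The support of $W(x)$ is the image under $b$ of the set of breakpoints. A \emph{core} is a union $A$ of cycles of $a$ which contains all breakpoints, and such that $bA$ is a union of cycles of $a'$. Its \emph{weight} is the number of cycles of $a$ in $A$ plus the number of cycles of $a'$ in $bA$. Outside a core, $b$ maps cycles of $a$ to cycles of $a'$.

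List the elements of $A$ one cycle of $a$ after another, and those of $bA$ one cycle of $a'$ after another. We call $b$ \emph{straight} if it matches two such lists in order. The number of breakpoints is then at most the weight.

\begin{lemma}\label{straight}
Suppose that the weight of $A$ and the number of breakpoints are at most $w$. Then $b$ can be made straight, for any given lists, by multiplying it on the right by transpositions of $A$, with $O(w)$ breakpoints throughout.
\end{lemma}
\begin{proof}
In terms of the lists, $b$ is a permutation of $\{1,\dots,|A|\}$ which rearranges $O(w)$ intervals. Put the intervals in their places one at a time. Each of these operations is multiplication by a power of a cycle $(i\;\;i+1\;\cdots\;j)$. Build up each application of this cycle from the shorter cycles $(i\;\cdots\;j')$, one transposition at a time. At every moment the number of discontinuities exceeds the original number of intervals by at most a constant.
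\end{proof}

\subsection{Proof of Proposition \ref{coarse}}
Here ``bounded'' means bounded in terms of $m$. We first connect the two tuples by steps. We will use the following operation.
\begin{itemize}
\item[($*$)] Given three points on different cycles of one of $a,a'$, multiply $a$ (and so $a'$) on the right by a $3$-cycle on these points which is not a split for the other one. One of the two $3$-cycles qualifies, and $\ell(a)+\ell(a')$ decreases.
\end{itemize}
Call $x$ \emph{tight} if $\ell(a)+\ell(a')\le4$ and $b$ is straight for the core $[n]$.

\emph{Reaching a tight tuple.} Let $\Omega$ realize the height of $x$. Let $bA$ be the union of the orbits of $\langle a',bab^{-1}\rangle$ which meet $\Omega\cup b\Omega$. Then $A$ is a core of weight at most $4m$, and $\Omega\subset A\cap bA$. Fix $z\in\Omega$. Repeatedly perform the first of the following operations that applies, and straighten $b$ after each.
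\begin{enumerate}
\item If a cycle of $a'$ in $bA$ is disjoint from $A$, choose $y$ on it. Add the $a$-cycle of $y$ to $A$, and replace $a$ by $a\,(z\;y)$.
\item If a cycle of $a$ in $A$ is disjoint from $bA$, choose $y$ on it. Add to $A$ the preimage under $b$ of the $a'$-cycle of $y$, and replace $a$ by $a\,(z\;y)$.
\item If $a$ has at least three cycles in $A$, or $a'$ has at least three in $bA$, apply ($*$) with points in $A\cap bA$.
\item If $A\ne[n]$, add a cycle of $a$ to $A$.
\end{enumerate}
Each operation produces a core. In (1) and (2), each of $a,a'$ gains one cycle in the core and has two cycles merged, so the weight is unchanged. In (3) the weight falls, and in (4) it rises from at most $4$ to at most $6$. Each operation enlarges $A$ or lowers the weight, so we end with a tight tuple.

The number of breakpoints stays bounded by Lemma \ref{straight}. The entries $a,b$ are only multiplied by permutations of $A\cup bA$, so $\Gamma(x)$ and $\Sym(A\cup bA)$ always generate $S_n$. Let $\Omega'$ consist of a point $y$ and its image $ay$ from each cycle of $a$ in $A$. The group generated by $\Gamma(x)$ and $\Sym(\Omega')$ contains $\Sym(A)$, hence $\Sym(bA)$, and hence $\Sym(A\cup bA)$. Thus the height stays bounded.

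\emph{Connecting two tight tuples.} By the last argument, the height is bounded whenever $\ell(a)$ and the number of breakpoints are. Change the entries other than $a,b$ to their target values by steps, one entry after another. After each step, restore tightness by ($*$) and Lemma \ref{straight}.

Now let $a_*$ be the target value of $a$, and let $F$ be the set where $a$ and $a_*$ agree. If $y\notin F$, multiplying $a$ on the right by $(y\;\;a^{-1}a_*y)$ enlarges $F$. After each such step, apply ($*$) with points outside $F$ for as long as possible, straightening $b$ each time. This does not shrink $F$. Afterwards each of $a,a'$ has at most two cycles not contained in $F$. The cycles contained in $F$ are cycles of $a_*$ and $ca_*$ respectively. So $\ell(a)+\ell(a')$ stays bounded, and we reach $a=a_*$. Lemma \ref{straight} then takes $b$ to its target value.

\emph{Signs.} We have joined the two given tuples by steps through tuples of bounded height. At any moment at most three entries have the wrong sign, namely $a$, $b$ and the entry being changed. Multiply each of these on the right by $(1\;2)$. The height is still bounded. Consecutive tuples now differ in one entry by a product of two transpositions, which is a product of two $3$-cycles. This proves the first assertion.

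For the second, choose the entries other than $a,b$ with the desired signs. Start from any $a$, apply ($*$) for as long as possible, and take $b$ straight. This gives a tight tuple. At most two steps correct the signs of $a$ and $b$. \qed

\section{Spin Hurwitz spaces}\label{final}

\subsection{Rewriting short words}
The following argument is the algebraic core of the Conway--Parker theorem \cite{FV}, \cite{KK}, \cite{Wo}. We only need it for groups of bounded size.

\begin{lemma}\label{rewrite}
For each $l$ there is a $K(l)$ with the following property. Let $n\ge8$, and let $u,u'$ be sequences of at most $l$ three-cycles whose lengths are congruent modulo $3$ and whose lifts have the same product. Then $uz$ and $u'z'$ are related by Hurwitz moves, for some sequences $z,z'$ of at most $K(l)$ cubes.
\end{lemma}
\begin{proof}
Both sequences lie in $\Alt(\Omega)$ for some $\Omega$ with $8\le|\Omega|\le6l+8$. Up to relabelling there are finitely many cases, so it is enough to find $z,z'$ in each case. By adding cubes we may assume that the lengths are equal.

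Cubes are central in the monoid of sequences of $3$-cycles on $\Omega$ modulo Hurwitz moves. Inverting them gives a group $E$, and we must show that $u=u'$ in $E$. The group $E$ is a central extension of $\Alt(\Omega)$. Since all $3$-cycles are conjugate, length identifies its abelianization with $\Z$. The commutator subgroup $[E,E]$ is a perfect central extension of $\Alt(\Omega)$. Under $t\mapsto\hat t$ it maps onto the universal central extension, and hence isomorphically. So an element of $E$ is determined by its length and its lifted product.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
All bounds in this proof are absolute. We take $S$ larger than the number of factors needed at any stage.

Let $(x;u)$ be a primitive system with $0<|u|\le s$ and $|u|\equiv s\pmod3$. Append cubes to obtain a system with $s$ factors. By Lemma \ref{cube} and Jordan's theorem, its equivalence class does not depend on the cubes. We denote this class by $[x;u]$. By Lemma \ref{rewrite},
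\begin{equation}\label{unique}
[x;u]=[x;u']\quad\text{if $|u|,|u'|$ are bounded and the lifting invariants agree.}
\end{equation}

\emph{Every class has this form.} Given a primitive system, use Theorem \ref{reduction} to make four factors equal. Set three of them aside as a cube. What remains is a system with the same monodromy group, and moves on it extend to the whole system. Repeating, we find that the original system lies in a class $[x;u]$ with $|u|<s_0$. The height of $x$ is then at most $3s_0$.

\emph{Every tuple of bounded height occurs.} Suppose that $x$ has bounded height and $W(x)$ is even. Take $\Omega$ as in the definition of height, enlarged to have at least eight elements. The lifts of the $3$-cycles on $\Omega$ generate the double cover of $\Alt(\Omega)$. So there is a sequence $u$ of bounded length with product $W(x)$ and with either lifting invariant. Appending pairs $(t,t^{-1})$, we can make $|u|\equiv s\pmod3$, and make the factors generate $\Alt(\Omega)$.

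The system $(x;u)$ is transitive, and it is also primitive. Indeed, if $\Alt(\Omega)$ preserves a partition into blocks of size at least two, then $\Omega$ lies in one block, and $\Sym(\Omega)$ preserves the partition too. Together with the last part of Proposition \ref{coarse}, this proves the existence statement.

\emph{Neighbouring tuples give the same class.} Fix $\lambda$. By the above and \eqref{unique}, each $x$ of bounded height determines one class $[x]$ with lifting invariant $\lambda$. Suppose $x'$ also has bounded height and is obtained from $x$ by multiplying one entry by a $3$-cycle. By \eqref{push}, this change is the effect of pushing a suitable first factor $t$. Represent $[x]$ by a system with factors $(t,t,t)$, then $u$, then further cubes. Push one copy of $t$. The result lies in a class $[x';u']$ with $|u'|=|u|+3$. By \eqref{unique}, $[x]=[x']$.

Proposition \ref{coarse} now shows that any two primitive systems with the same signs and lifting invariant are equivalent. \qed

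\subsection{Proof of Theorem \ref{main}}
Let the $\mu^i$ be odd, with at most one strict. If one of them is strict, relabel the sheets so that the corresponding $g_i$ is even. For every other $i$, the centralizer of $\sigma_i$ contains an odd permutation, which exchanges two cycles of the same odd length. So every cover is described by a system in which all the $g_i$ are even. By Theorem \ref{general} there are at most $2^{2h+1}$ components. The parity function is constant on components, so it suffices to exhibit $2^{2h+1}$ different parity functions.

All local monodromies are even, so the sign of the monodromy is a class $\varepsilon_f\in H^1(\Sigma;\Z/2\Z)$. Recall from \cite{At}, \cite{Jo} that $q_\theta(y)=p(\theta+y)+p(\theta)$ is a quadratic form refining the intersection pairing. If $y$ is dual to a disjoint union of circles, then $q_\theta(y)$ is the number of them, modulo $2$, on which $\theta$ is periodic. The next lemma is a weak form of Serre's formula \cite{Ser}.

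\begin{lemma}\label{serre}
There is a constant $\kappa_f\in\Z/2\Z$ such that, for all $\theta$,
\[
\pi_f(\theta)=np(\theta)+q_\theta(\varepsilon_f)+\kappa_f .
\]
Replacing a cube by the factors $(1\;2\;3),(1\;3\;4),(2\;4\;3)$ changes $\kappa_f$.
\end{lemma}
\begin{proof}
Let $y$ be dual to a simple closed curve whose preimage has $\ell$ components. A connected cover of a spin circle is antiperiodic exactly when the circle is antiperiodic and the degree is odd. Hence
\[
\pi_f(\theta+y)+\pi_f(\theta)=q_{f^*\theta}(f^*y)=\ell+n(1+q_\theta(y))=nq_\theta(y)+\varepsilon_f\cdot y .
\]
The function $np(\theta)+q_\theta(\varepsilon_f)$ has the same differences, which proves the formula.

Both triples in the second statement have product $1$. Cut $\Sigma$ along a circle enclosing the three branch points. Its preimage consists of antiperiodic circles, so the parity of the cover is the sum of the parities of the two covers obtained by capping with discs. Only the cover of the sphere depends on the triple. For the new triple, all its components are spheres, so it is even. For a cube, it consists of spheres and a torus, which is a cyclic triple cover branched at three points. The deck group permutes the three even spin structures of this torus cyclically and fixes the pulled back one. So the pulled back structure is odd.
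\end{proof}

The proof of Theorem \ref{general} gives, for each $\varepsilon$, a primitive system containing a cube whose removal leaves it primitive. By Lemma \ref{serre}, all $2^{2h+1}$ pairs $(\varepsilon_f,\kappa_f)$ occur. They give different parity functions, since $q_{\theta+y}(\varepsilon)=q_\theta(\varepsilon)+\varepsilon\cdot y$. This proves the first two assertions of Theorem \ref{main}.

By the formula in Lemma \ref{serre}, homeomorphisms of $\Sigma$ preserve $\kappa_f$. They act transitively on the nonzero classes $\varepsilon$. So there are four orbits, two with monodromy group $A_n$ and two with monodromy group $S_n$. \qed

\begin{remark}
Suppose that $j\ge2$ of the odd partitions are strict. The centralizers of the corresponding $\sigma_i$ lie in $A_n$. So the signs of these $g_i$, up to a common sign, are invariants of the cover, and the moves preserve them. The same proof shows that they and the parity function form a complete set of invariants, and that there are $2^{2h+j}$ components.
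\end{remark}

\subsection{The degrees of the components}
Fix the positions of the triple points. Let $N_\varepsilon$ be the number of primitive covers with $\varepsilon_f=\varepsilon$, and let
\[
\mathcal H^{\mathrm{prim}}_n(\theta)=\sum_f(-1)^{\pi_f(\theta)}
\]
be the contribution of the primitive covers to the spin Hurwitz number of $(\Sigma,\theta)$. These covers have no nontrivial automorphisms, since their monodromy groups contain $A_n$.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the component containing $f$ has degree
\[
\frac12\Big(N_{\varepsilon_f}+4^{-h}\sum_\theta(-1)^{\pi_f(\theta)}\,\mathcal H^{\mathrm{prim}}_n(\theta)\Big)
\]
over the configuration space of the triple points.
\end{corollary}
\begin{proof}
By Lemma \ref{serre}, the average of $(-1)^{\pi_f(\theta)+\pi_{f'}(\theta)}$ over $\theta$ is zero if $\varepsilon_{f'}\ne\varepsilon_f$, and is $(-1)^{\kappa_f+\kappa_{f'}}$ otherwise. So the expression counts the covers $f'$ with $\pi_{f'}=\pi_f$.
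\end{proof}

When $n$ is prime, every connected cover is primitive. In that case $\mathcal H^{\mathrm{prim}}_n(\theta)$ is the connected spin Hurwitz number, which is obtained from the Sergeev character formula of \cite{Gun} by the usual inclusion--exclusion.

\end{document}
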